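\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Av}{\mathrm{Av}^{\epsilon}}

\begin{document}

\title[A short proof of the LDP for graphon processes]{A Short Proof of the
Large Deviation Principles for Rapidly Evolving Markovian Graphon Processes}
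\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a directed graph on $n$ vertices whose edges switch on and off
independently, at space- and time-dependent rates of order $a(n)\to\infty$.
Bhamidi, Budhiraja and Ray proved large deviation principles, with speed
$a(n)n^2$, for its space--time graphon in the weak topology and for its
window-averaged path in the cut metric. We derive both from a single
exponential moment bound, obtained by summing finitely many likelihood ratios.
The argument involves no stochastic control, regularity partitions or
projective limits. It requires only that the rates converge in $L^1$ to almost
everywhere positive kernels, which is weaker than the original hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a dense random graph whose edges are independent two-state
Markov chains running on a fast clock. An observer of such a network sees the
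fraction of time for which each edge is present. The question is how unlikely
it is for these fractions to form a given atypical profile in space and time.

Chatterjee and Varadhan \cite{CV} proved the large deviation principle (LDP)
for the Erd\H{o}s--R\'enyi graph in the cut metric. They first worked in the
weak topology, and then strengthened the upper bound with Szemer\'edi's
regularity lemma. Inhomogeneous graphs were treated in \cite{DS,DM,Mar}.
Braunsteins, den Hollander and Mandjes \cite{BHM} obtained a sample path LDP
for graphs whose edges flip at constant rates. All these results have speed
$n^2$.

Bhamidi, Budhiraja and Ray \cite{BBR} studied inhomogeneous flipping rates of
order $a(n)\to\infty$, for which the speed becomes $a(n)n^2$. Their main results
are an LDP for the space--time graphon in the weak topology
\cite[Theorem 3.3]{BBR} and an LDP for the window-averaged path in the cut
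metric \cite[Theorem 3.15]{BBR}. The first is proved through a stochastic
control representation for Poisson random measures, an analysis of the limit
points of controlled processes, and a separate law of large numbers. The second
is deduced from the first by comparing with block rates, applying the
regularity lemma, reducing the relabelings to a finite set, and taking a
projective limit. We know of no other proof.

Here we prove both theorems by a short direct argument. Divide the time interval
into about $\sqrt{a(n)}$ pieces, and replace each edge trajectory by its
averages over these pieces. Asymptotically, neither of the two topologies
notices this change. The resulting array $\bar H^n$ has about $\sqrt{a(n)}\,n^2$
entries, which is negligible compared with the speed. We can therefore afford a
union bound over \emph{all} ways of tilting each edge, on each piece, by a
parameter from a fixed finite set. The best such tilt nearly recovers the rate
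function $J$, and this gives
\[
 \E\exp\bigl(a(n)n^2J(\bar H^n)\bigr)=\exp\bigl(o(a(n)n^2)\bigr).
\]
By Markov's inequality, the large deviation upper bound for $\bar H^n$ then holds
for every Borel set. In particular, sets defined through relabelings need no
special treatment. The same estimate, applied to a tilted system, supplies the
law of large numbers needed for the lower bound.

\subsection{Organization of the paper}
Section \ref{sec:setting} describes the model. Section \ref{sec:results} states
the results, and Remarks \ref{rem:credit} and \ref{rem:scope} there discuss the
origins and the limits of the method. Sections \ref{sec:L1} and
\ref{sec:transfer} contain the proofs, which use no result of \cite{BBR}.

\section{Setting}\label{sec:setting}

Fix $T\in(0,\infty)$ and put $D:=[0,1]^2\times[0,T]$. Let $\cS_0$ and $\cW_0$ be
the sets of measurable $[0,1]$-valued functions on $[0,1]^2$ and on $D$,
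respectively, modulo Lebesgue null sets. No symmetry is imposed. For a function
$\phi$ on $D$ we write $\phi_t:=\phi(\cdot,\cdot,t)$. Integrals and $L^p$ norms
refer to Lebesgue measure.

For $i,j\in[n]:=\{1,\dots,n\}$ let
$Q^n_{i,j}:=(\frac{i-1}n,\frac in]\times(\frac{j-1}n,\frac jn]$, and let
$\beta^{n,+}_{i,j},\beta^{n,-}_{i,j}:[0,T]\to[0,\infty)$ be integrable. Define
kernels on $D$ by
\[
 \beta^{n,\pm}(x,y,t):=\beta^{n,\pm}_{i,j}(t),\qquad (x,y)\in Q^n_{i,j}.
\]
The following hypothesis is in force throughout.

\begin{assump}\label{ass}
The kernels $\beta^{n,\pm}$ converge in $L^1(D)$ to kernels $\beta^{\pm}$ that
are positive almost everywhere.
\end{assump}

We write $\beta=(\beta^+,\beta^-)$ and $\beta^n=(\beta^{n,+},\beta^{n,-})$. For a
pair $v=(v^+,v^-)$ we put $|v|:=|v^+|+|v^-|$, so that
$\|\beta\|_1=\|\beta^+\|_1+\|\beta^-\|_1$.

\begin{defn}[The graphon process]
Let $0<a(n)\to\infty$. Let $X^n_{i,j}$, $i,j\in[n]$, be independent
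right-continuous Markov chains on $\{0,1\}$ with arbitrary deterministic initial
states. At time $t\in[0,T]$, the chain $X^n_{i,j}$ jumps from $0$ to $1$ at rate
$a(n)\beta^{n,+}_{i,j}(t)$, and from $1$ to $0$ at rate
$a(n)\beta^{n,-}_{i,j}(t)$. Define $H^n\in\cW_0$ by
\[
 H^n(x,y,t):=X^n_{i,j}(t),\qquad (x,y)\in Q^n_{i,j}.
\]
\end{defn}

Since the rates are integrable, each chain jumps finitely often almost surely.
We abbreviate the speed as $b(n):=a(n)n^2$.

\begin{rem}
The standing hypothesis \cite[Assumption 2.1]{BBR} implies
Assumption \ref{ass}. It also asks for a uniform positive lower bound on the
rates, and for boundedness and left-continuity in time. In addition, the weak LDP
in \cite{BBR} assumes convergence in $L^{1+\eta}$ for some $\eta>0$, and the
cut-metric LDP assumes that $\sup_t\beta^\pm_t$ is integrable and that
$\int\sup_t|\beta^{n,\pm}_t-\beta^\pm_t|\to0$. None of these further conditions
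is needed here.
\end{rem}

\section{Main Results}\label{sec:results}

A \emph{rate function} on a metric space $S$ is a map $I:S\to[0,\infty]$ with
compact sublevel sets. Random elements $Y_n$ of $S$ satisfy an LDP with speed
$b(n)$ and rate function $I$ if, for all closed $F$ and open $G$,
\[
 \limsup_{n\to\infty}\frac{\log\PP(Y_n\in F)}{b(n)}\le-\inf_F I,\qquad
 \liminf_{n\to\infty}\frac{\log\PP(Y_n\in G)}{b(n)}\ge-\inf_G I.
\]
We write $\CC([0,T]:S)$ for the space of continuous paths in $S$, with the
uniform metric.

\subsection{Large deviations in the weak topology}
For $u\in[0,1]$, $v\in[0,\infty)^2$ and $\phi\in\cW_0$, set
\[
 \cQ(u,v):=\Bigl(\sqrt{v^+(1-u)}-\sqrt{v^-u}\Bigr)^2,\qquad
 J(\phi):=\int_D\cQ(\phi,\beta).
\]
Since $0\le\cQ(u,v)\le|v|$, we have $J\le\|\beta\|_1$, and by dominated
convergence $J$ is continuous for the $L^1$ norm. The \emph{weak topology} on
$\cW_0$ or $\cS_0$ is the one inherited from the weak topology of $L^2$. It is
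compact and metrizable.

\begin{thm}\label{thm:weak}
The sequence $H^n$ satisfies an LDP in $(\cW_0,\mathrm{weak})$ with speed
$a(n)n^2$ and rate function $J$.
\end{thm}

Fix $\epsilon\in(0,T)$. For $\phi\in\cW_0$ and $t\in[0,T]$, define
\[
 U(t):=[t-\epsilon,t+\epsilon]\cap[0,T],\qquad
 \Av(\phi)_t:=\frac1{|U(t)|}\int_{U(t)}\phi_s\,ds\in\cS_0 .
\]
The window-averaged process is $A^{n,\epsilon}:=\Av(H^n)$.

\begin{cor}\label{cor:path}
The sequence $A^{n,\epsilon}$ satisfies an LDP in
$\CC([0,T]:(\cS_0,\mathrm{weak}))$ with speed $a(n)n^2$ and rate function
\[
 I_\epsilon(f):=\inf\{J(\phi):\phi\in\cW_0,\ \Av(\phi)=f\}.
\]
\end{cor}

\subsection{Large deviations in the cut metric}
For $f,g\in\cS_0$ let
\[
 \delta_\square(f,g):=\inf_\sigma\ \sup_{B,C\subseteq[0,1]}
 \Bigl|\int_{B\times C}\bigl(f(x,y)-g(\sigma(x),\sigma(y))\bigr)\,dx\,dy\Bigr|,
\]
where $\sigma$ ranges over measure-preserving bijections of $[0,1]$, and $B,C$
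over measurable sets. Note that $\delta_\square(f,g)\le\|f-g\|_1$. Identifying
graphons at distance zero gives a metric space $(\widehat{\cS}_0,\delta_\square)$.
We write $\widehat f$ for the class of $f$, and apply this notation to paths one
time at a time.

We use one result from graph limit theory:
\begin{equation}\label{eq:LS}
 \text{the metric space }(\widehat{\cS}_0,\delta_\square)\text{ is compact.}
\end{equation}
This is the theorem of Lov\'asz and Szegedy \cite{LS}. For kernels that need not
be symmetric, it is \cite[Theorem 1.3(ii)]{ADW} with weight space $\{0,1\}$.

\begin{thm}\label{thm:cut}
The sequence $\widehat{A^{n,\epsilon}}$ satisfies an LDP in
$\CC([0,T]:(\widehat{\cS}_0,\delta_\square))$ with speed $a(n)n^2$ and rate
function
\begin{equation}\label{eq:cutrate}
 \widehat I_\epsilon(z):=\sup_{\eta>0}\ \inf\Bigl\{I_\epsilon(f):
 \sup_{t\in[0,T]}\delta_\square\bigl(\widehat{f_t},z_t\bigr)<\eta\Bigr\},
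\end{equation}
where $f$ ranges over $\CC([0,T]:(\cS_0,\mathrm{weak}))$.
\end{thm}

Theorem \ref{thm:weak}, Corollary \ref{cor:path} and Theorem \ref{thm:cut} are,
respectively, Theorem 3.3, Corollary 3.6 and Theorem 3.15 of \cite{BBR}, now
under Assumption \ref{ass} alone.

\begin{rem}
The compactness \eqref{eq:LS} is also used in \cite{BBR}, and no proof can
dispense with it, because Theorem \ref{thm:cut} implies it. Indeed, the constant
paths form a closed isometric copy of $\widehat{\cS}_0$ inside the sublevel set
$\{\widehat I_\epsilon\le\|\beta\|_1\}$. Its usual proof relies on the weak
regularity lemma, but it plays no part in our probability estimates.
\end{rem}

\subsection{Large deviations for the time-discretized graphon}
Let $k(n):=\lceil\sqrt{a(n)}\,\rceil$, so that
\[
 k(n)\to\infty,\qquad k(n)/a(n)\to0 .
\]
Put $t_l:=lT/k(n)$. The $k(n)n^2$ boxes $Q^n_{i,j}\times(t_{l-1},t_l]$ are called
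\emph{cells}, and a \emph{cell function} is a function that is constant on each
cell. Let $\Pi_ng$ be the cell function obtained by averaging $g$ over each cell.
Then
\begin{equation}\label{eq:Pi}
 \|\Pi_ng-g\|_1\to0\qquad\text{for every }g\in L^1(D).
\end{equation}
This holds for continuous $g$ because the cell diameters tend to zero, and in
general because $\Pi_n$ is a contraction of $L^1(D)$. Define
\[
 \bar H^n:=\Pi_nH^n .
\]
All three results above follow from the next one.

\begin{thm}\label{thm:main}
Equip $\cW_0$ with the $L^1$ norm.
\begin{enumerate}[\upshape(a)]
\item We have $\theta_n:=b(n)^{-1}\log\E\,e^{b(n)J(\bar H^n)}\to0$. Hence, for all
$n$ and all Borel sets $B\subseteq\cW_0$,
\begin{equation}\label{eq:upper}
 \frac{1}{b(n)}\log\PP(\bar H^n\in B)\le-\inf_BJ+\theta_n .
\end{equation}
\item For every open set $G\subseteq\cW_0$,
\[
 \liminf_{n\to\infty}\frac1{b(n)}\log\PP(\bar H^n\in G)\ge-\inf_GJ .
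\]
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:credit}
The tools are classical. The cost $\cQ$ and its variational formula
\eqref{eq:sup} are the two-state case of the theory of Donsker and Varadhan
\cite{DV}. For a single fast chain, an LDP with the time integral of this cost is
due to Faggionato, Gabrielli and Ribezzi Crivellari \cite{FGR}; see also
\cite{HMS}. Formula \eqref{eq:sup} and the optimal tilt of Section \ref{sec:lower}
appear in \cite[Sections 5.4 and 5.9]{BBR}. Summing over a subexponential family
is the idea of the method of types \cite[Section 2.1]{DZ}. For random graphs it
appears in the sum over relabelings in \cite{CV} and in the coverings by convex
sets of Cook and Dembo \cite{CD}. Obtaining the lower bound from the upper bound
for a tilted law follows the proof of the G\"artner--Ellis theorem
\cite[Section 2.3]{DZ}. What we add is the observation that, in this model, the
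sum can run over separate tilts of every edge on every time interval.
\end{rem}

\begin{rem}\label{rem:scope}
Our union bound costs a factor exponential in $k(n)n^2$, which is affordable only
because $a(n)\to\infty$. The method therefore does not reprove the LDPs of speed
$n^2$, namely those of \cite{CV,BHM} and the fixed-time results of \cite{BBR}.
Nor do we revisit the applications in \cite{BBR}.
\end{rem}

\subsection{Organization of proofs}
Section \ref{sec:L1} proves Theorem \ref{thm:main}. Section \ref{sec:transfer}
deduces the other results, using one contraction lemma for both topologies.

\section{Large deviation bounds under the $L^1$ norm}\label{sec:L1}

We first compute the likelihood ratio of a tilted system. The upper bound, a law
of large numbers and the lower bound then follow in that order.

\subsection{Change of measure}
For $u\in[0,1]$, $v\in[0,\infty)^2$ and $r\in\RR$, let
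\[
 \ell(u,v;r):=v^+(1-u)(1-e^{r})+v^-u(1-e^{-r}).
\]
Since $\inf_r(pe^r+qe^{-r})=2\sqrt{pq}$ for $p,q\ge0$, we have
\begin{equation}\label{eq:sup}
 \cQ(u,v)=\sup_{r\in\RR}\ell(u,v;r).
\end{equation}
Also,
\begin{equation}\label{eq:lip}
 |\ell(u,v;r)-\ell(u,\tilde v;r)|\le e^M|v-\tilde v|\qquad\text{when }|r|\le M .
\end{equation}

Let $\PP_n$ be the law of $(X^n_{i,j})_{i,j\in[n]}$. For a cell function $h$, let
$\PP_n^h$ be the law of the system with the same initial state and with kernels
$\beta^{n,\pm}e^{\pm h}$ in place of $\beta^{n,\pm}$. Define
\begin{equation}\label{eq:L}
 L_n(h):=\int_D\ell(\bar H^n,\beta;h)
 =\int_D\ell(\bar H^n,\Pi_n\beta;h)
 =\int_D\ell(H^n,\Pi_n\beta;h).
\end{equation}
The three integrals agree because $\ell$ is affine in each of $u$ and $v$: either
argument can be replaced by its cell average when the other two arguments are cell
functions.

\begin{lem}\label{lem:ratio}
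For each $M<\infty$ there are constants $\kappa_n(M)\to0$ such that, for every
cell function $h$ with $|h|\le M$, almost surely,
\[
 \Bigl|\frac1{b(n)}\log\frac{d\PP_n^h}{d\PP_n}-L_n(h)\Bigr|\le\kappa_n(M).
\]
\end{lem}

\begin{proof}
Consider a two-state chain $X$ that leaves state $x$ at time $t$ at rate
$\lambda(x,t)$. Multiplying the densities of the successive holding times shows
that the path with jumps exactly at $s_1<\dots<s_m$ has density
\[
 \prod_{p=1}^m\lambda(X(s_p-),s_p)\,
 \exp\Bigl(-\int_0^T\lambda(X(t),t)\,dt\Bigr)
\]
with respect to $ds_1\cdots ds_m$. Write $h_{i,j}(t)$ for the value of $h$ on
$Q^n_{i,j}\times\{t\}$. The tilt multiplies the rate of upward jumps of
$X^n_{i,j}$ by $e^{h_{i,j}(t)}$, and that of downward jumps by $e^{-h_{i,j}(t)}$.
Taking the ratio of the densities and using independence, we get
\[
 \log\frac{d\PP_n^h}{d\PP_n}
 =\sum_{i,j}\int_{(0,T]}h_{i,j}\,dX^n_{i,j}+b(n)\int_D\ell(H^n,\beta^n;h).
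\]
Since $h_{i,j}$ is constant on each $(t_{l-1},t_l]$, the jumps within that interval
telescope:
\[
 \Bigl|\int_{(0,T]}h_{i,j}\,dX^n_{i,j}\Bigr|
 =\Bigl|\sum_{l=1}^{k(n)}h_{i,j}(t_l)
 \bigl(X^n_{i,j}(t_l)-X^n_{i,j}(t_{l-1})\bigr)\Bigr|\le Mk(n).
\]
By \eqref{eq:lip} and the last expression in \eqref{eq:L}, the lemma holds with
\[
 \kappa_n(M):=M\,\frac{k(n)}{a(n)}+e^M\|\beta^n-\Pi_n\beta\|_1 .
\]
This tends to zero by Assumption \ref{ass} and \eqref{eq:Pi}.
\end{proof}

\subsection{Proof of the upper bound}
We prove Theorem \ref{thm:main}(a). Fix $\delta>0$. There is a finite set
$R\subset\RR$ such that
\begin{equation}\label{eq:finite}
 \max_{r\in R}\ell(u,v;r)\ge\cQ(u,v)-\delta|v|
 \qquad\text{for all }u\in[0,1],\ v\in[0,\infty)^2 .
\end{equation}
Indeed, by \eqref{eq:sup} the open sets $\{\ell(\cdot,\cdot\,;r)>\cQ-\delta\}$,
$r\in\RR$, cover the compact set $\{(u,v):|v|=1\}$. Take a finite subcover, and note
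that both sides of \eqref{eq:finite} are homogeneous of degree one in $v$.

Let $M:=\max_{r\in R}|r|$, and let $\cH_n$ be the set of the $|R|^{k(n)n^2}$ cell
functions with values in $R$. Both $\bar H^n$ and $\Pi_n\beta$ are constant on
cells, so the middle expression in \eqref{eq:L} can be maximized one cell at a time.
Using \eqref{eq:lip} and then \eqref{eq:finite}, we find
\begin{align*}
 \max_{h\in\cH_n}L_n(h)
 &=\int_D\max_{r\in R}\ell(\bar H^n,\Pi_n\beta;r)\\
 &\ge\int_D\max_{r\in R}\ell(\bar H^n,\beta;r)-e^M\|\Pi_n\beta-\beta\|_1\\
 &\ge J(\bar H^n)-\delta\|\beta\|_1-e^M\|\Pi_n\beta-\beta\|_1 .
\end{align*}
Together with Lemma \ref{lem:ratio} and \eqref{eq:Pi}, this gives, almost surely,
\[
 e^{b(n)J(\bar H^n)}\le e^{b(n)(\delta\|\beta\|_1+o(1))}
 \sum_{h\in\cH_n}\frac{d\PP_n^h}{d\PP_n},
\]
where the $o(1)$ term is deterministic. Each likelihood ratio has mean one.
Therefore
\[
 0\le\theta_n\le\delta\|\beta\|_1+o(1)+\frac{k(n)}{a(n)}\log|R| .
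\]
Since $k(n)/a(n)\to0$ and $\delta$ is arbitrary, $\theta_n\to0$. The bound
\eqref{eq:upper} is Markov's inequality. \qed

\subsection{Law of large numbers}

\begin{lem}\label{lem:lln}
Let $w:=\beta^+/(\beta^++\beta^-)$. Then $\|\bar H^n-w\|_1\to0$ in probability.
\end{lem}

\begin{proof}
By \eqref{eq:upper}, it is enough to show that $J(\phi_m)\to0$ forces
$\|\phi_m-w\|_1\to0$, for then $J$ is bounded away from zero outside each ball around
$w$. If $J(\phi_m)\to0$, every subsequence has a further subsequence along which
$\cQ(\phi_m,\beta)\to0$ almost everywhere. When $v^\pm>0$, the continuous function
$\cQ(\cdot,v)$ on $[0,1]$ vanishes only at $v^+/(v^++v^-)$. So along this
subsequence $\phi_m\to w$ almost everywhere, and hence in $L^1$.
\end{proof}

\subsection{Proof of the lower bound}\label{sec:lower}
We prove Theorem \ref{thm:main}(b). Fix $\phi\in G$ and $\delta>0$. Since $J$ is
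continuous, the set
\[
 G':=\{\psi\in G:J(\psi)<J(\phi)+\delta\}
\]
is an open neighborhood of $\phi$. Let $h$ be the truncation to $[-M,M]$ of the
$[-\infty,\infty]$-valued function
\[
 \frac12\log\frac{\phi\,\beta^-}{(1-\phi)\beta^+},
 \qquad\text{and set}\qquad
 w^h:=\frac{\beta^+e^h}{\beta^+e^h+\beta^-e^{-h}} .
\]
As $M\to\infty$, we have $w^h\to\phi$ almost everywhere, and hence in $L^1$. Fix $M$
so large that $w^h\in G'$.

Put $h_n:=\Pi_nh$. Then $|h_n|\le M$, and $h_n\to h$ in measure by \eqref{eq:Pi}.
By dominated convergence,
\[
 \|\beta^{n,\pm}e^{\pm h_n}-\beta^\pm e^{\pm h}\|_1
 \le e^M\|\beta^{n,\pm}-\beta^\pm\|_1+\int_D\beta^\pm|e^{\pm h_n}-e^{\pm h}|\to0 .
\]
Thus the tilted systems $\PP_n^{h_n}$ satisfy Assumption \ref{ass}, with limits
$\beta^\pm e^{\pm h}$. Lemma \ref{lem:lln}, applied to them, gives
$\PP_n^{h_n}(\bar H^n\in G')\to1$.

By \eqref{eq:sup} and the first expression in \eqref{eq:L}, on the event
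$\{\bar H^n\in G'\}$ we have $L_n(h_n)\le J(\bar H^n)<J(\phi)+\delta$. So
Lemma \ref{lem:ratio} yields
\[
 \PP_n^{h_n}(\bar H^n\in G')
 \le e^{b(n)(J(\phi)+\delta+\kappa_n(M))}\,\PP(\bar H^n\in G').
\]
Hence $\liminf_n b(n)^{-1}\log\PP(\bar H^n\in G)\ge-J(\phi)-\delta$. As $\phi\in G$
and $\delta>0$ are arbitrary, the proof is complete. \qed

\section{LDP under the weak and cut-norm topologies}\label{sec:transfer}

The rest of the argument uses no further probability estimates.

\subsection{A contraction lemma}
The next lemma is a variant of the contraction principle and of exponential
equivalence \cite[Section 4.2]{DZ}. We give the proof because the sublevel sets of $J$
need not be compact in $L^1$.

\begin{lem}\label{lem:contract}
Let $(S,d)$ be a metric space, and let $\Phi:\cW_0\to S$ satisfy the following.
\begin{enumerate}[\upshape(i)]
\item $\Phi$ is continuous for the $L^1$ norm.
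\item $\Phi(\cW_0)$ has compact closure.
\item There are constants $\rho_n\to0$ with $d(\Phi(H^n),\Phi(\bar H^n))\le\rho_n$
almost surely.
\end{enumerate}
Then $\Phi(H^n)$ satisfies an LDP in $S$ with speed $b(n)$ and rate function
\[
 I_\Phi(z):=\sup_{\eta>0}\ \inf\{J(\phi):d(\Phi(\phi),z)<\eta\}.
\]
\end{lem}

\begin{proof}
The function $I_\Phi$ is the lower semicontinuous envelope of
$z\mapsto\inf\{J(\phi):\Phi(\phi)=z\}$, and it is infinite off the closure of
$\Phi(\cW_0)$. By (ii), it is a rate function.

Let $F\subseteq S$ be closed, and put $B_n:=\{\phi:d(\Phi(\phi),F)\le\rho_n\}$. By
(iii), $\Phi(H^n)\in F$ implies $\bar H^n\in B_n$. So \eqref{eq:upper} gives
\[
 \limsup_{n\to\infty}\frac{\log\PP(\Phi(H^n)\in F)}{b(n)}\le-m,
 \qquad m:=\liminf_{n\to\infty}\ \inf_{B_n}J .
\]
If $m=\infty$, the upper bound follows. Otherwise, choose $\phi_n\in B_n$ along a
subsequence with $J(\phi_n)\to m$. By (ii), we may assume that $\Phi(\phi_n)$ converges
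to some $z$. Then $z\in F$, and $I_\Phi(z)\le m$ by the definition of $I_\Phi$. Hence
$m\ge\inf_FI_\Phi$, which proves the upper bound.

Let $G\subseteq S$ be open and $z\in G$. Choose $\eta>0$ so that $G$ contains the ball
of radius $2\eta$ around $z$. By (i), the set $O:=\{\phi:d(\Phi(\phi),z)<\eta\}$ is open
in $L^1$. Once $\rho_n<\eta$, the event $\bar H^n\in O$ implies $\Phi(H^n)\in G$. So
Theorem \ref{thm:main}(b) gives
\[
 \liminf_{n\to\infty}\frac{\log\PP(\Phi(H^n)\in G)}{b(n)}\ge-\inf_OJ\ge-I_\Phi(z).
 \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:weak}}
Choose functions $g_1,g_2,\dots$ with $|g_m|\le1$ whose span is dense in $L^2(D)$. The
weak topology on $\cW_0$ is induced by the metric
\[
 d(\phi,\psi):=\sum_{m\ge1}2^{-m}\Bigl|\int_Dg_m(\phi-\psi)\Bigr|\le\|\phi-\psi\|_1 .
\]
Let $\Phi$ be the identity map into $(\cW_0,d)$. Conditions (i) and (ii) of
Lemma \ref{lem:contract} are clear. Since
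$\int g_m(H^n-\Pi_nH^n)=\int(g_m-\Pi_ng_m)H^n$, condition (iii) holds with
$\rho_n=\sum_m2^{-m}\|g_m-\Pi_ng_m\|_1$, which tends to zero by \eqref{eq:Pi}.

The rate function $I_\Phi$ is the weakly lower semicontinuous envelope of $J$. Now $J$ is
norm continuous, and it is convex by \eqref{eq:sup}. Its sublevel sets are thus convex and
norm closed in $L^2(D)$, hence weakly closed. Therefore $I_\Phi=J$. \qed

\subsection{Proof of Theorem \ref{thm:cut}}
For $\phi,\psi\in\cW_0$ and $s,t\in[0,T]$, we claim that
\begin{align}
 \|\Av(\phi)_t-\Av(\psi)_t\|_1&\le\epsilon^{-1}\|\phi-\psi\|_1,\label{eq:av1}\\
 \|\Av(\phi)_t-\Av(\phi)_s\|_1&\le4\epsilon^{-1}|t-s|,\label{eq:av2}\\
 \|\Av(H^n)_t-\Av(\bar H^n)_t\|_1&\le2\epsilon^{-1}T/k(n).\label{eq:av3}
\end{align}
The first bound holds because $|U(t)|\ge\epsilon$. For the second, the uniform densities
on $U(t)$ and $U(s)$ differ in $L^1$ by at most
$2|U(t)\triangle U(s)|/|U(t)|\le4|t-s|/\epsilon$. For the third, fix $(x,y)$. The function
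$(H^n-\bar H^n)(x,y,\cdot)$ is bounded by one in absolute value, and has integral zero over
each interval $(t_{l-1},t_l]$. At most two of these intervals meet $U(t)$ without being
contained in it, and \eqref{eq:av3} follows.

Take $S=\CC([0,T]:(\widehat{\cS}_0,\delta_\square))$ and
$\Phi(\phi):=\widehat{\Av(\phi)}$, and recall that $\delta_\square$ is dominated by the
$L^1$ distance. By \eqref{eq:av2}, the paths $\Phi(\phi)$ have a common Lipschitz constant.
So $\Phi$ maps into $S$, and condition (ii) of Lemma \ref{lem:contract} follows from
\eqref{eq:LS} and the Arzel\`a--Ascoli theorem. Conditions (i) and (iii) follow from
\eqref{eq:av1} and \eqref{eq:av3}. Hence $\widehat{A^{n,\epsilon}}=\Phi(H^n)$ satisfies an
LDP with rate function
\[
 I_\Phi(z)=\sup_{\eta>0}\ \inf\Bigl\{J(\phi):\sup_{t\in[0,T]}
 \delta_\square\bigl(\widehat{\Av(\phi)_t},z_t\bigr)<\eta\Bigr\}.
\]
Inserting the definition of $I_\epsilon$ into \eqref{eq:cutrate} and merging the two infima
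gives the same expression. \qed

\subsection{Proof of Corollary \ref{cor:path}}
Metrize the weak topology on $\cS_0$ as we did for $\cW_0$, by a metric dominated by the
$L^1$ distance. Suppose that $\phi_m\to\phi$ weakly. For each $t$, the map
$\psi\mapsto\Av(\psi)_t$ is bounded and linear between $L^2$ spaces, so
$\Av(\phi_m)_t\to\Av(\phi)_t$ weakly. By \eqref{eq:av2}, this convergence is uniform in $t$.
Thus $\Av$ is continuous from $(\cW_0,\mathrm{weak})$ to
$\CC([0,T]:(\cS_0,\mathrm{weak}))$. The contraction principle \cite[Theorem 4.2.1]{DZ} states
that a continuous map $\Psi$ carries an LDP with rate function $J$ to one with rate function
$z\mapsto\inf_{\Psi^{-1}(z)}J$. Applying it to Theorem \ref{thm:weak} completes the proof. \qed

\end{document}
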